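# Efficiency Loss under Elastic Supply: A Short Proof of the $4\sqrt2-5$ Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**

Johari, Mannor, and Tsitsiklis studied proportional pricing of links with convex marginal costs. They proved that every Nash equilibrium retains at least a fraction $4\sqrt2-5$ of the optimal aggregate surplus, and that this constant is best possible. We give a short, self-contained proof of both statements under the original hypotheses. The lost surplus is at most the area of a rectangle plus that of a triangle. The first-order condition of one user, together with the arithmetic-geometric mean inequality, shows that the equilibrium surplus is at least $\sqrt2+\frac12$ times this total area. One further deviation argument gives the same bound for networks.

---

A congested link can be shared by selling its bandwidth. A buyer with a large share will notice that her purchases raise the price, and will buy less than she otherwise would. The link then carries too little traffic, and part of its rate goes to the wrong users.

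We consider the mechanism of Kelly, Maulloo, and Tan [8]. Users name sums of money, and the link supplies the rate that the total buys at marginal cost. Johari, Mannor, and Tsitsiklis [5, Theorem 8] showed that the worst case ratio of equilibrium surplus to optimal surplus is exactly $4\sqrt2-5\approx0.657$. Their proof searches for the worst game. After characterizing equilibria, it reduces to linear utilities, rescales, solves a nonlinear program for the worst population of users, and lets that population grow. It then reduces to piecewise linear prices and minimizes a rational function of two variables by cases.

In this paper we bound the loss directly in the given game, so that these reductions and optimizations are not needed. Two observations make this possible. First, if a user is viewed as buying from the supply that the others leave her, her equilibrium condition takes the form $d\ge m(s+e/\mu)$ and follows in a few lines, even for nondifferentiable prices. Second, the two terms of this condition pay separately for the two kinds of loss. We use no result of [5], and only elementary facts about convex functions.

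Several ingredients come from earlier work. Bounding utilities by their tangents is from [5, 6]. Bounding the price function by a chord and a tangent is from [5], as is the shape of the extremal example. For a link of fixed capacity, the $3/4$ bound of Johari and Tsitsiklis [6] has short proofs by Roughgarden [9] and by Correa, Schulz, and Stier-Moses [2]. From that literature we take the idea of singling out the user with the largest marginal utility and valuing all other traffic at the price; see [1] for a recent use. Residual supply and the deadweight triangle are textbook notions. The games with link costs in [3, 7] are different, because users there request rates. For the present game we know of no earlier proof other than that of [5] (see also [4]).

Section 1 states the model, and Section 2 derives the equilibrium conditions. Section 3 proves the theorem, including tightness. Section 4 compares the calculation with the fixed capacity case, Section 5 treats networks, and Section 6 concludes.

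## 1 Background

A link serves users $r=1,\dots,R$. A rate $x$ is worth $U_r(x)$ to user $r$, and carrying a total rate $z$ costs $C(z)$. The assumptions are those of [5].

**Assumption 1** *Each $U_r:[0,\infty)\to\mathbb R$ is concave, strictly increasing, and continuously differentiable, with a finite right derivative $U_r'(0)$.*

**Assumption 2** *The cost is $C(z)=\int_0^z p(t)\,dt$, where the price function $p$ is continuous, convex, and strictly increasing on $[0,\infty)$, and $p(0)=0$.*

The *aggregate surplus* of an allocation $\mathbf x=(x_1,\dots,x_R)\ge0$ is

$$\operatorname{surplus}(\mathbf x)=\sum_r U_r(x_r)-C\Big(\sum_r x_r\Big).$$

The problem of maximizing it is called *SYSTEM*. A maximizer exists, because $p$ is unbounded and so the surplus tends to $-\infty$ as $\sum_r x_r\to\infty$.

Rates are assigned from a vector of bids $\mathbf w=(w_1,\dots,w_R)\ge0$ as follows.

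**Assumption 3** *The total rate $f$ is the unique solution of $fp(f)=\sum_r w_r$, and the price is $\mu=p(f)$. User $r$ pays $w_r$ and receives $d_r=w_r/\mu$, with $d_r=0$ if $w_r=0$.*

Thus $\sum_r d_r=f$. When $f>0$, the right derivative $p'_+(f)$ is finite and positive, and we write

$$s=\frac1{p'_+(f)},\qquad \sigma_r=s+\frac{f-d_r}{\mu}. \tag{1}$$

The *supply function* $p^{-1}$ is concave, and $s$ is its right derivative at $\mu$.

## 2 The Game on a Single Link

The payoff of user $r$ is $U_r(d_r)-w_r$. A bid vector is a *Nash equilibrium* if no user can raise her payoff by changing only her own bid. We begin by finding what she must bid to obtain a given rate.

**Lemma 1** *Let Assumptions 2 and 3 hold, and fix $\mathbf w$ and $r$. There is a continuous, convex, increasing function $q_r:[0,\infty)\to[0,\infty)$ such that, with the other bids fixed, user $r$ receives rate $x$ if and only if she bids $xq_r(x)$. Moreover $q_r(d_r)=\mu$, and if $f>0$ the right derivative of $q_r$ at $d_r$ is $1/\sigma_r$.*

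*Proof.* The other users bid $W=\mu(f-d_r)$ in total. At a price $q>0$ the link supplies $p^{-1}(q)$ and they take $W/q$. This leaves the *residual supply*

$$\rho(q)=p^{-1}(q)-W/q.$$

If $W=0$, we also set $\rho(0)=0$. The function $\rho$ is continuous, concave, and strictly increasing, and its range contains $[0,\infty)$. Let $q_r$ be its inverse on $[0,\infty)$, which is continuous, convex, and increasing.

A bid that results in price $q$ and rate $x$ equals $xq$, and $x=\rho(q)$. In particular, $q_r(d_r)=\mu$. Conversely, if $q=q_r(x)$, then the bid $xq$ brings the sum of the bids to $qp^{-1}(q)$, so it results in price $q$ and rate $x$. Finally, if $f>0$, the right derivative of $\rho$ at $\mu$ is $s+W/\mu^2=\sigma_r$. □

The payment $\omega_r(x)=xq_r(x)$ is convex, being a product of nonnegative increasing convex functions. Since $q_r$ is increasing and $w_r=\mu d_r$,

$$\omega_r(x)-w_r\le\mu(x-d_r)\qquad\text{for }0\le x\le d_r. \tag{2}$$

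The right derivative of $\omega_r$ at $d_r$ is

$$\pi_r=\mu+d_r/\sigma_r\quad\text{if }f>0,\qquad\quad \pi_r=0\quad\text{if }f=0. \tag{3}$$

**Proposition 2** *Let Assumptions 1–3 hold. At a Nash equilibrium $f>0$, and every user $r$ satisfies*

$$U_r'(d_r)\le\mu+d_r/\sigma_r, \tag{4}$$

$$U_r'(d_r)\ge\mu\quad\text{if }d_r>0. \tag{5}$$

*Conversely, if $f>0$ and (4) holds with equality for every $r$, then $\mathbf w$ is a Nash equilibrium.*

*Proof.* By Lemma 1, $\mathbf w$ is an equilibrium exactly when each $d_r$ maximizes the concave function $U_r-\omega_r$ on $[0,\infty)$. The right derivative of this function at $d_r$ is $U_r'(d_r)-\pi_r$. If it vanishes, then $d_r$ is a maximizer, which proves the converse. At any maximizer it is nonpositive. This rules out $f=0$, since $U_r'(0)>0$, and gives (4). At a maximizer, (2) also gives $U_r(d_r)-U_r(x)\ge\mu(d_r-x)$ for $0\le x<d_r$, and (5) follows as $x\uparrow d_r$. □

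## 3 Efficiency Loss: One Link

We now prove Theorem 8 of [5].

**Theorem 3 (Johari, Mannor, and Tsitsiklis [5])** *Let Assumptions 1–3 hold, with $U_r(0)\ge0$ for all $r$. If $\mathbf d$ is the allocation at a Nash equilibrium and $\mathbf d^S$ solves SYSTEM, then*

$$\operatorname{surplus}(\mathbf d)\ge(4\sqrt2-5)\operatorname{surplus}(\mathbf d^S).$$

*For every $\delta>0$, some game with linear utilities and a piecewise linear price function has a Nash equilibrium with $\operatorname{surplus}(\mathbf d)\le(4\sqrt2-5+\delta)\operatorname{surplus}(\mathbf d^S)$.*

*Proof.* We bound the loss from above, bound the equilibrium surplus from below, and then give an example.

Choose a user with the largest marginal utility $U_r'(d_r)$, and write this value as $\mu+m$. Let $d$ be her rate, and let $e=f-d$ be the rate of everyone else. Since $f>0$, condition (5) gives $m\ge0$ and

$$\sum_r U_r'(d_r)\,d_r\ge\mu f+md. \tag{6}$$

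Condition (4) for the chosen user reads

$$d\ge m\,(s+e/\mu). \tag{7}$$

*Step 1: The loss is at most $me+\frac12sm^2$.* Let $\mathbf x\ge0$ be any allocation, with total rate $z$. By concavity and (6),

$$\sum_r\big(U_r(x_r)-U_r(d_r)\big)\le\sum_rU_r'(d_r)(x_r-d_r)\le(\mu+m)z-\mu f-md=me+(\mu+m)(z-f).$$

Subtracting $C(z)-C(f)$ gives

$$\operatorname{surplus}(\mathbf x)-\operatorname{surplus}(\mathbf d)\le me+\int_f^z\big(\mu+m-p(t)\big)\,dt.$$

If $z\le f$, the integral is nonpositive, because $p\le\mu$ on $[z,f]$. If $z>f$, the tangent bound $p(t)\ge\mu+(t-f)/s$ shows that it is at most $m(z-f)-(z-f)^2/(2s)\le\frac12sm^2$. Hence

$$\operatorname{surplus}(\mathbf x)-\operatorname{surplus}(\mathbf d)\le me+\tfrac12sm^2. \tag{8}$$

*Step 2: The equilibrium surplus is at least $k=\sqrt2+\frac12$ times this amount.* Concavity and $U_r(0)\ge0$ give $U_r(d_r)\ge U_r'(d_r)d_r$. Since $p$ lies below its chord on $[0,f]$, we have $C(f)\le\mu f/2$. We apply (6), then (7), and then the arithmetic-geometric mean inequality $m^2/\mu+\mu/2\ge\sqrt2\,m$:

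$$
\begin{aligned}
\operatorname{surplus}(\mathbf d)&\ge md+\frac{\mu f}2=\Big(m+\frac\mu2\Big)d+\frac{\mu e}2\\
&\ge sm^2+\Big(\frac{m^2}{\mu}+\frac m2+\frac\mu2\Big)e\\
&\ge sm^2+k\,me.
\end{aligned}\tag{9}
$$

(The second line discards the nonnegative term $\mu ms/2$.) As $k<2$, inequalities (8) and (9) give

$$\operatorname{surplus}(\mathbf d)\ge k\big(\operatorname{surplus}(\mathbf x)-\operatorname{surplus}(\mathbf d)\big).$$

This proves the bound, because $k/(k+1)=(2\sqrt2+1)(3-2\sqrt2)=4\sqrt2-5$.

*Step 3: The constant cannot be improved.* For an integer $n\ge1$, take $p(z)=\max\{z,\,1+n(z-1)\}$ and $n+1$ users with bids

$$w_1=\sqrt2-1,\qquad w_2=\dots=w_{n+1}=(2-\sqrt2)/n.$$

The bids sum to $1$, so $f=\mu=1$, $d_r=w_r$, $s=1/n$, and $C(1)=\frac12$. Let

$$U_r(x)=\alpha_rx,\qquad\alpha_r=1+\frac{d_r}{1/n+1-d_r}.$$

Then (4) holds with equality for all $r$, so $\mathbf w$ is a Nash equilibrium by Proposition 2. As $n\to\infty$, we have $\alpha_1\to1+1/\sqrt2$, while the common slope $\alpha_2$ of the other users tends to $1$. Therefore

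$$\operatorname{surplus}(\mathbf d)=\alpha_1d_1+\alpha_2(1-d_1)-\tfrac12\;\longrightarrow\;\frac{3-\sqrt2}2.$$

Giving one unit of rate to user 1 alone shows that $\operatorname{surplus}(\mathbf d^S)\ge\alpha_1-\frac12$, and this lower bound tends to $(1+\sqrt2)/2$. The quotient of the two limits is $(3-\sqrt2)(\sqrt2-1)=4\sqrt2-5$, so any sufficiently large $n$ gives the required game. □

Steps 1 and 2 used the equilibrium property only through $f>0$, (4), and (5). We record a consequence for Section 5, writing $c=4\sqrt2-5$ from now on.

**Corollary 4** *Let Assumptions 2 and 3 hold, let $\mathbf w$ be any bid vector, and let $\mu\le\alpha_r\le\pi_r$ for all $r$. Then every $\mathbf x\ge0$ satisfies*

$$\sum_r\alpha_r(cx_r-d_r)\le c\,C\Big(\sum_rx_r\Big)-C(f).$$

*Proof.* If $f=0$, then every $\alpha_r$ is zero and the claim is clear. If $f>0$, the utilities $U_r(x)=\alpha_rx$ satisfy (4) and (5). Steps 1 and 2 then give $\operatorname{surplus}(\mathbf d)\ge c\cdot\operatorname{surplus}(\mathbf x)$, which rearranges to the claim. □

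## 4 Fixed Capacity vs. Elastic Supply

The rectangle $me$ in (8) bounds the loss from giving rate to the wrong users. The triangle $\frac12sm^2$ bounds the loss from supplying too little. By (9), the equilibrium surplus covers the triangle twice, but the rectangle only $k$ times. This is why the worst case has $s\to0$, and equality in the arithmetic-geometric mean inequality explains the choice $m\to\mu/\sqrt2$ in Step 3.

For comparison, consider a costless link of fixed capacity $f$. The equilibrium conditions in [6] imply (6) and (7) with $s=0$, and the loss is at most $me$. With no cost to subtract, (9) becomes

$$\sum_rU_r(d_r)\ge(m+\mu)d+\mu e\ge\Big(\frac{m^2}\mu+m+\mu\Big)e\ge3me,$$

which is the $3/4$ bound. The drop from $3/4$ to $4\sqrt2-5$ thus arises because the cost of the link can absorb half of its revenue. Undersupply contributes nothing to the worst case.

## 5 Networks

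Now let there be links $j=1,\dots,J$, each with its own price function $p_j$ and cost $C_j$, and each satisfying Assumptions 2 and 3. User $r$ bids $w_{jr}$ at link $j$ and receives $d_{jr}$ there. We define $f_j$, $\mu_j$, and $\pi_{jr}$ link by link. Her payoff is $V_r(\mathbf d_r)-\sum_jw_{jr}$, where $\mathbf d_r=(d_{1r},\dots,d_{Jr})$. At a Nash equilibrium, no user gains by changing her vector of bids.

**Assumption 4** *Each $V_r:[0,\infty)^J\to\mathbb R$ is concave, with $V_r(\mathbf 0)\ge0$.*

The surplus of an allocation $\mathbf x=(x_{jr})\ge0$ is $\sum_rV_r(\mathbf x_r)-\sum_jC_j(\sum_rx_{jr})$.

In [5], $V_r(\mathbf x_r)$ is a nonnegative, concave, nondecreasing function of the maximum flow that user $r$ can route on her paths with capacities $\mathbf x_r$. The maximum flow is concave in the capacities, since feasible flows can be averaged, so Assumption 4 holds. Also, any routing induces an allocation $\mathbf x$ with the same costs and at least the same utilities. The next theorem therefore contains [5, Theorem 14].

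Its proof sums a variational inequality over links, in the spirit of [2] and of local smoothness [10]. Letting users deviate toward $c\mathbf x$ avoids the subdifferential calculus used in [5].

**Theorem 5** *Let every link satisfy Assumptions 2 and 3, and let Assumption 4 hold. If $\mathbf d$ is the allocation at a Nash equilibrium, then $\operatorname{surplus}(\mathbf d)\ge c\cdot\operatorname{surplus}(\mathbf x)$ for every $\mathbf x\ge0$.*

*Proof.* Put $v_{jr}=cx_{jr}-d_{jr}$. Let $\alpha_{jr}=\pi_{jr}$ if $v_{jr}>0$, and $\alpha_{jr}=\mu_j$ otherwise.

For $0<t\le1$, user $r$ can buy the rates $\mathbf d_r+t\mathbf v_r\ge0$, by Lemma 1. By (2) and (3), the change in her payment is at most $t\sum_j\alpha_{jr}v_{jr}+o(t)$. By concavity, the change in her utility is at least $t\big(V_r(c\mathbf x_r)-V_r(\mathbf d_r)\big)$. Moreover $V_r(c\mathbf x_r)\ge cV_r(\mathbf x_r)$, by Assumption 4. The deviation is not profitable, so dividing by $t$ and letting $t\downarrow0$ gives

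$$cV_r(\mathbf x_r)-V_r(\mathbf d_r)\le\sum_j\alpha_{jr}(cx_{jr}-d_{jr}).$$

Sum over $r$, and apply Corollary 4 at each link:

$$c\sum_rV_r(\mathbf x_r)-\sum_rV_r(\mathbf d_r)\le c\sum_jC_j\Big(\sum_rx_{jr}\Big)-\sum_jC_j(f_j).$$

This is the stated inequality. □

The one-link example of Step 3 shows that the constant is again best possible.

## 6 Conclusion

The $4\sqrt2-5$ theorem follows from the two estimates (8) and (9), which hold in every game and also indicate the extremal example. The same estimates give the network bound without differentiability or monotonicity of the utilities.

We have not reproved the separate results of [5] on existence and uniqueness of equilibria, or on monomial prices. Lemma 1 does shorten the existence argument. A user's rate is the inverse of the convex increasing function $\omega_r$, and is therefore concave in her bid, a fact obtained in [5] by smoothing $p$ and differentiating twice.
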